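\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\zero}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathfrak{C}}

\begin{document}

\title[Isolated zeros by a union bound]{Isolated zeros of Brownian motion with drift by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunovi\'c, Burdzy, Peres and Ruscher proved that a drift with any
H\"older exponent below $1/2$ can give Brownian motion isolated zeros.
We give a short proof of their theorem, for the same drifts, using only
the intermediate value theorem, a union bound and the mean of the
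Brownian maximum. The argument also yields H\"older drifts for which the
whole zero set is a single point with probability arbitrarily close to one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $B$ is a standard one-dimensional Brownian motion and $f$ is a
deterministic continuous function on $\RR^+=[0,\infty)$. We write
$\zero(B-f)=\{t>0: B(t)=f(t)\}$. When $f=0$, almost surely no point of this
set is isolated, see Theorem 2.28 in \cite{MP}. Antunovi\'c, Burdzy, Peres
and Ruscher \cite{ABPR} extended this fact to all $1/2$-H\"older drifts.
Their main theorem, Theorem 1.2 in \cite{ABPR}, says that it fails for every
smaller exponent.

\begin{theorem}[Antunovi\'c, Burdzy, Peres and Ruscher]\label{thm:main}
Let $0<\alpha<1/2$. There exists an $\alpha$-H\"older continuous
$f\colon\RR^+\to\RR$ for which
\[
\PP\big(\zero(B-f)\text{ has an isolated point}\big)>0.
\]
\end{theorem}

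The purpose of this note is to give a simpler proof. As in \cite{ABPR}, the
drift is the Cantor function $f_\gamma$ of the middle $(1-2\gamma)$-Cantor
set in $[1,2]$, with $\gamma<1/4$; it is defined in
Section~\ref{sec:cantor}. We obtain Theorem~\ref{thm:main} from an explicit
bound.

\begin{proposition}\label{prop:one}
Let $0<\gamma<1/4$. For every integer $m\ge0$,
\[
\PP\big(B-f_\gamma\text{ has exactly one zero in }(1,1+\gamma^m)\big)
\ \ge\ \frac{2^{-m}}{6}-\frac{\gamma^{m/2}}{1-2\sqrt\gamma}.
\]
\end{proposition}

The first term comes from a sign change of $B-f_\gamma$, which forces a
zero. The second bounds the probability of two zeros. Between any two times
the Cantor function has a flat piece, and if both times are zeros then $B$
must pass through the height of that piece. A union bound over the flat
pieces shows that this is unlikely.

The second estimate does not depend on how high the drift climbs. This leads
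to the following theorem, proved in Section~\ref{sec:single}.

\begin{theorem}\label{thm:single}
Let $0<\alpha<1/2$ and $\epsilon>0$. There exists $f\colon\RR^+\to\RR$,
with $f(0)=0$ and $\alpha$-H\"older continuous on compact intervals, for which
\[
\PP\big(\zero(B-f)\text{ consists of exactly one point}\big)\ge1-\epsilon.
\]
\end{theorem}

Proposition 3.3 in \cite{ABPR} gives a single zero with positive
probability. One cannot take $\epsilon=0$: by Theorem 1.5 in \cite{ABPR},
for any continuous drift the zero set has Hausdorff dimension at least $1/2$
with positive probability.

\subsection{Related results}
The proof of Theorem~\ref{thm:main} in \cite{ABPR} has three stages. A
second moment computation and a limiting argument show that $B-f_\gamma$
vanishes somewhere on the Cantor set with positive probability. A hitting
estimate based on the strong Markov property then discards the zeros whose
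height is too well approximated by dyadic rationals. Finally, the remaining
zeros are shown to be isolated by comparing a lower bound on the increments
of $f_\gamma$ with L\'evy's modulus of continuity.

We owe to \cite{ABPR} the choice of drift, and also the idea that the dyadic
heights are the obstacle and have summable cost when $\gamma<1/4$. What is
different here is that this sum is used to bound the probability of two
zeros directly (Lemma~\ref{lem:two}). We then need no information on where a
zero lies or how the path behaves near it, so the zero supplied by a sign
change is good enough. The second moment computation, the stopping time
argument and the modulus of continuity all drop out, and no result of
\cite{ABPR} is used in our proofs.

Ruscher \cite{R} carried the second moment method over to Cantor sets whose
$2^n$ intervals of generation $n$ have a more general length $\ell_n$. One of
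her sufficient conditions for a zero in the Cantor set is
$\sum_n2^n\sqrt{\ell_n}<\infty$, and this is the series that appears in
Lemma~\ref{lem:two}. In the critical case $\gamma=1/4$ there is almost surely
no zero in the Cantor set, as shown by Taylor and Watson (Example 3 in
\cite{TW}). For other path properties of Brownian motion with a rough drift
see Peres and Sousi \cite{PS}.

\section{Zeros - general estimates}\label{sec:general}

We write $|I|$ for the length of an interval $I$ and $B(I)$ for its image
under $B$. The first lemma is a standard estimate, of the kind used to bound
the dimension of the Brownian zero set (see Chapter 4 in \cite{MP}).

\begin{lemma}\label{lem:level}
For every compact interval $I\subset[1,\infty)$ and every $y\in\RR$,
\[
\PP\big(y\in B(I)\big)\le|I|^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $I=[a,a+h]$ and $W(t)=B(a+t)-B(a)$ for $0\le t\le h$. Then $y\in B(I)$
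exactly when $B(a)\in[y-\max W,\,y-\min W]$. The variable $B(a)$ is
independent of $W$ and its density is at most $(2\pi)^{-1/2}<1/2$.
Conditioning on $W$ gives
\[
\PP\big(y\in B(I)\big)\le\tfrac12\,\EE(\max W-\min W)=\EE|W(h)|\le\sqrt h,
\]
since $\max W$ and $-\min W$ both have the law of $|W(h)|$ (Theorem 2.21 in
\cite{MP}).
\end{proof}

\begin{lemma}\label{lem:cross}
Let $1<b\le2$, and let $f$ be continuous with $f(1)=0$ and $0<f(b)\le1$. Then
\[
\PP\big(B-f\text{ has a zero in }(1,b)\big)\ge f(b)/6.
\]
\end{lemma}

\begin{proof}
There is a zero in $(1,b)$ whenever $B(1)>0$ and $B(b)<f(b)$. Since
$\PP(B(1)\le0)=1/2=\PP(B(b)\le0)$, this event has probability at least
\[
\PP\big(B(b)<f(b)\big)-\PP\big(B(1)\le0\big)=\PP\big(0<B(b)<f(b)\big).
\]
On $[0,1]$ the density of $B(b)$ is at least $e^{-1/2}/\sqrt{4\pi}>1/6$.
\end{proof}

\section{Isolated zeros for the Cantor drift}\label{sec:cantor}

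Fix $0<\gamma<1/2$ and let $\CC_0=\{[1,2]\}$. From each $I\in\CC_n$ remove
the open middle interval of length $(1-2\gamma)|I|$, which we call the
\emph{gap} of $I$. The two closed intervals that remain are the
\emph{children} of $I$, and $\CC_{n+1}$ is the family of all these children.
Thus $\CC_n$ consists of $2^n$ disjoint intervals of length $\gamma^n$. Put
$\CC=\bigcup_n\CC_n$.

The Cantor function $f_\gamma\colon\RR^+\to[0,1]$ is the distribution
function of the probability measure that gives mass $2^{-n}$ to each interval
of $\CC_n$, for all $n$. It is nondecreasing and constant on each gap, and it
satisfies $f_\gamma(1)=0$ and $f_\gamma(1+\gamma^m)=2^{-m}$. If $\alpha$ is
defined by $\gamma^\alpha=1/2$, we have the familiar bound
\begin{equation}\label{eq:holder}
0\le f_\gamma(t)-f_\gamma(s)\le4(t-s)^\alpha,\qquad 0\le s<t.
\end{equation}
This is trivial for $t-s>1$. Otherwise $\gamma^{n+1}<t-s\le\gamma^n$ for some
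$n\ge0$. Then $[s,t]$ meets at most two intervals of $\CC_n$, so its mass is
at most $2\cdot2^{-n}=4\gamma^{(n+1)\alpha}\le4(t-s)^\alpha$.

The next lemma is the key step.

\begin{lemma}\label{lem:two}
Let $\gamma<1/4$ and $J\in\CC_m$. Let $f\colon J\to\RR$ be continuous,
nondecreasing, and constant on each gap contained in $J$. Then
\[
\PP\big(B-f\text{ has at least two zeros in }J\big)
\le\frac{\gamma^{m/2}}{1-2\sqrt\gamma}.
\]
\end{lemma}

\begin{proof}
For $I\in\CC$ with $I\subset J$, let $y_I$ be the (deterministic) value of
$f$ on the gap of $I$. Suppose that $s<t$ are zeros of $B-f$ in $J$, and let
$I\subset J$ be the shortest interval of $\CC$ containing $[s,t]$. Neither
child of $I$ contains $[s,t]$, so $[s,t]$ meets the gap of $I$. As $f$ is
nondecreasing,
\[
B(s)=f(s)\le y_I\le f(t)=B(t),
\]
and the intermediate value theorem gives $y_I\in B(I)$. For each $k\ge0$
there are $2^k$ intervals of $\CC_{m+k}$ inside $J$. By
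Lemma~\ref{lem:level}, the probability of two zeros is therefore at most
\[
\sum_{I\in\CC,\ I\subset J}\PP\big(y_I\in B(I)\big)
\le\sum_{k=0}^\infty2^k\gamma^{(m+k)/2}
=\frac{\gamma^{m/2}}{1-2\sqrt\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
By Lemma~\ref{lem:cross}, the process $B-f_\gamma$ has at least one zero in
$(1,1+\gamma^m)$ with probability at least $2^{-m}/6$. Subtract the bound of
Lemma~\ref{lem:two} for $J=[1,1+\gamma^m]\in\CC_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\gamma=2^{-1/\alpha}<1/4$. By \eqref{eq:holder}, $f_\gamma$ is
$\alpha$-H\"older continuous on $\RR^+$. Since $\sqrt\gamma<1/2$, the bound
in Proposition~\ref{prop:one} is positive for large $m$. A zero which is the
only one in an open interval is isolated.
\end{proof}

\begin{remark}
Independence of increments is not essential. Let $X$ be fractional Brownian
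motion with Hurst index $H\in(0,1)$, let $0<\alpha<\beta<H$, and put
$\gamma=2^{-1/\alpha}$. For $I=[a,a+h]\subset[1,2]$, stationarity of
increments and scaling give
\[
\PP\big(y\in X(I)\big)\le\PP\big(|X(a)-y|\le h^\beta\big)
+\PP\Big(\max_{[0,1]}|X|>h^{\beta-H}\Big)\le Ch^\beta,
\]
because $X(a)$ has density below $1/2$ and the maximum has finite moments of
all orders. The sum in Lemma~\ref{lem:two} is then at most
$C\gamma^{m\beta}/(1-2\gamma^\beta)$, which is $o(2^{-m})$ as
$\gamma^\beta<1/2$. The proof of Lemma~\ref{lem:cross} applies to $X$ with
another constant in place of $1/6$. Hence $X-f_\gamma$ has an isolated zero
with positive probability, and Theorem~\ref{thm:main} holds for $X$ with
every $\alpha<H$.
\end{remark}

\section{On zero sets with a single point}\label{sec:single}

We now make the sign change nearly certain, by letting the drift climb from
far below the Brownian path to far above it in a short time.

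\begin{proof}[Proof of Theorem \ref{thm:single}]
Almost surely $B$ is $\alpha$-H\"older continuous on $[0,1]$ and
$B(t)/t\to0$ as $t\to\infty$ (see Chapter 1 in \cite{MP}). So there is an
$M>0$ such that the event
\[
E=\big\{|B(t)|<M\max(t^\alpha,t)\text{ for all }t>0\big\}
\]
has probability at least $1-\epsilon/2$. Let $\gamma=2^{-1/\alpha}$, choose
$m$ with $\gamma^{m/2}/(1-2\sqrt\gamma)\le\epsilon/2$, and put
$b=1+\gamma^m$. Define
\[
f(t)=\begin{cases}
-Mt^\alpha, & 0\le t\le1,\\
-M+M(1+b)2^mf_\gamma(t), & 1\le t\le b,\\
Mt, & t\ge b.
\end{cases}
\]
The formulas agree at $1$ and at $b$, so by \eqref{eq:holder} the function
$f$ is $\alpha$-H\"older continuous on compact intervals. On $E$ the process
$B-f$ is positive on $(0,1]$ and negative on $[b,\infty)$, so $\zero(B-f)$ is
a nonempty subset of $(1,b)$. By Lemma~\ref{lem:two}, the probability of two
or more zeros in $[1,b]$ is at most $\epsilon/2$. Thus $\zero(B-f)$ is a
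single point with probability at least $1-\epsilon$.
\end{proof}

\end{document}
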